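\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wstar}{\stackrel{*}{\rightharpoonup}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short existence proof for optimal lattice tilings]
{A short existence proof for lattice tilings of least nonlocal perimeter}
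\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Cesaroni, Fragal\`a and Novaga on the
existence of lattice tilings of $\R^N$ with least nonlocal perimeter, when either
the lattice or only its volume is prescribed. In place of concentration
compactness, we wind $\R^N$ around a compact torus, take the limit of a minimizing
sequence there, and unwind it. This step does not depend on the kernel, so that
singular and integrable kernels are treated together. In the singular case we only
need the kernel to be nonintegrable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A classical question in the calculus of variations is how to divide space into
cells of the same volume at the least possible cost. When the cost is the area of
the interfaces this is the {\it Kelvin problem} \cite{thomson}, whose planar case
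was settled by Hales \cite{hales}. Cesaroni, Fragal\`a and Novaga \cite{CFN}
studied a nonlocal version of the question for lattice tilings, and showed that
optimal tilings exist. The aim of this note is to give a simpler proof of their
result.

A {\it lattice tiling} is a family $\{D+g\}_{g\in G}$ which partitions $\R^N$ up to
null sets, where $G$ is a lattice and $D$ is a measurable set, called a
{\it fundamental domain} for $G$. Its cost is the nonlocal perimeter
\[
\Per_K(D):=\int_D\int_{\R^N\setminus D}K(x-y)\,dx\,dy ,
\]
where the {\it kernel} $K$ is a nonnegative, even, measurable function on $\R^N$.
We work under either of the following assumptions:
\begin{equation}\label{sing}
K\notin L^1(\R^N);
\end{equation}
\begin{equation}\label{int}
K\in L^1(\R^N),\quad\text{and}\quad \forall x\ne0\ \ \exists r>0\ :\
K(z)>K(z+x)\ \text{ for a.e. } z\in B_r ,
\end{equation}
where $B_r=\{|z|<r\}$. These cover the two classes considered in \cite{CFN}. The
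kernels of fractional type, for which $\min\{1,|z|\}K(z)$ is integrable and
$K(z)\ge C|z|^{-N-s}$ with $C>0$ and $s\in(0,1)$, satisfy \eqref{sing}. The
integrable kernels with $\liminf_{z\to0}[K(z)-K(z+x)]>0$ for all $x\neq0$ satisfy
\eqref{int}.

In the first problem the lattice $G$ is prescribed, and one minimizes over the
class $\cD_G$ of its fundamental domains. The following statement contains
\cite[Theorem 1.1]{CFN}.

\begin{theorem}\label{th1}
Assume \eqref{sing} or \eqref{int}. Then every lattice $G$ in $\R^N$ has a
fundamental domain $D$ with
\[
\Per_K(D)=\inf_{E\in\cD_G}\Per_K(E).
\]
\end{theorem}

The difficulty is that a minimizing sequence may oscillate, spread out, or break
into pieces which drift apart. The earlier proofs deal with this by concentration
compactness (see \cite{lions,npst}): one selects the cells carrying most mass,
groups them into clusters, estimates the remainder, and superposes the limits of
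the clusters. For kernels of fractional type this is done in \cite{CN}, by means
of a compact embedding and a relative isoperimetric inequality; the same scheme is
used in \cite{CNinr,NN}. For integrable kernels it is carried out anew in
\cite[Section 4]{CFN}, on densities instead of sets. There the remainder is
controlled through the Riesz rearrangement inequality, and the lost mass is
restored by Zorn's lemma.

We use none of these tools. We map $\R^N$ injectively into a compact torus by
\[
x\mapsto (x,\sqrt2\,x)\mod \Z^{2N}.
\]
On the torus no mass can escape, and tiling by $\Z^N$ becomes the condition that
the first marginal is the Lebesgue measure, which passes to weak limits. The key
observation is that a nonnegative function in $C_c(\R^N)$, carried to the torus
and extended by zero, is upper semicontinuous. This gives the inequality needed
for the direct method, with no error term to estimate.

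In the second problem the lattice is free to vary in the family $\cG_m$ of
lattices of volume $m$. The following statement contains \cite[Theorem 1.2]{CFN}.

\begin{theorem}\label{th2}
Assume \eqref{sing} or \eqref{int}. Then for every $m>0$ there are $G\in\cG_m$ and
$D\in\cD_G$ with
\[
\Per_K(D)=\inf_{G'\in\cG_m}\ \inf_{E\in\cD_{G'}}\Per_K(E).
\]
\end{theorem}

Both theorems, for both classes of kernels, follow from a single compactness
statement in which $K$ does not appear, Proposition \ref{p:comp}. Besides textbook
measure theory, the only result we quote is Mahler's compactness theorem for
lattices.

Several ideas come from earlier work. From \cite{CFN} we keep the relaxation to
densities, the use of Mahler's theorem, the summation along a collapsing direction
of the lattices, and the second variation argument for integrable kernels. Our
unwinding is a form of the superposition of pieces in \cite{CN,CFN}.
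Nonintegrability of the kernel is known as a source of local compactness from
\cite{JW}. The map into the torus is the classical Kronecker winding, and may be
seen as a finite dimensional substitute for the Bohr compactification. Folding
$\R^N$ onto a large torus to gain compactness is a familiar device in large
deviations \cite{DV}; unlike a folding, the winding is injective and preserves the
energy. Closest in spirit are the compactification of Mukherjee and Varadhan
\cite{MV}, which is built by extracting profiles one at a time, and Tao's
nonstandard approach to concentration compactness \cite{tao}, where the profiles
live on cosets in a larger group. We are not aware of a previous use of the
winding for this purpose.

\smallskip

In Section \ref{s:prel} we fix the notation and state the classical facts we need.
Section \ref{s:comp} contains the compactness result, and in Section
\ref{s:proofs} we deduce from it Theorems \ref{th1} and \ref{th2}.

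\section{Lattices, fundamental densities and covariograms}\label{s:prel}

\begin{definition}
A {\it lattice} is a group $G=A\Z^N$, where $A$ is an invertible $N\times N$ real
matrix. Its {\it volume} is $|\det A|$, and we set
$\lambda(G):=\min\{|g| : g\in G\setminus\{0\}\}$.
\end{definition}

\begin{definition}
A {\it fundamental density} for $G\in\cG_m$ is a measurable function $f\ge0$ on
$\R^N$ such that $\sum_{g\in G}f(x+g)=1$ for a.e. $x$. We write $\cA_G$ for the
class of such functions. The {\it covariogram} of $f$ (see \cite{matheron}) is
\[
c_f(z):=\int_{\R^N}f(x)f(x-z)\,dx,\qquad z\in\R^N .
\]
\end{definition}

Thus $D\in\cD_G$ if and only if $\chi_D\in\cA_G$. If $f\in\cA_G$, then $f\le1$
a.e., and integrating the constraint over $A[0,1)^N$ gives $\int f=m$. By the
Cauchy--Schwarz inequality and by the constraint, for every $z\in\R^N$ we have
\begin{equation}\label{cov}
0\le c_f(z)\le\int_{\R^N}f^2\,dx\le m,\qquad\qquad \sum_{g\in G}c_f(z+g)=m .
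\end{equation}
For a measurable $k\geq 0$, we define the interaction energy and the relaxed
perimeter by
\begin{align*}
\cJ_k(f)&:=\iint f(x)f(y)\,k(x-y)\,dx\,dy=\int_{\R^N}k\,c_f\,dz,\\
\cP_k(f)&:=\iint f(x)[1-f(y)]\,k(x-y)\,dx\,dy=\int_{\R^N}k\,(m-c_f)\,dz,
\end{align*}
where we substituted $y=x-z$. In particular $\cP_K(\chi_D)=\Per_K(D)$.

Let $\pi:\R^N\to\T^N:=\R^N/\Z^N$ be the projection. We denote image measures by
the symbol $\#$.

\begin{lemma}\label{l:marg}
A Borel measure $\nu$ on $\R^N$ has the form $f\,dx$ with $f\in\cA_{\Z^N}$ if and
only if $\pi_\#\nu$ is the Lebesgue measure on $\T^N$.
\end{lemma}

\begin{proof}
The measure $\pi_\#(f\,dx)$ has density $\sum_{g\in\Z^N}f(\cdot+g)$, which proves
the claim for absolutely continuous $\nu$. If $\pi_\#\nu$ is the Lebesgue measure,
then $\nu$ is indeed absolutely continuous, since
$\nu(Z)\le\nu(Z+\Z^N)=|\pi(Z)|=0$ for every Borel null set $Z$.
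\end{proof}

We shall use two classical compactness results. For the first see
\cite[Theorem 2]{mahler} or \cite[Chapter V]{cassels}, and for the second see
\cite[Chapter 1]{bill}.

\begin{theorem}[Mahler]\label{t:mahler}
Let $G_h\in\cG_m$ satisfy $\inf_h\lambda(G_h)>0$. Then, along a subsequence,
$G_h=A_h\Z^N$ for some matrices $A_h$ converging to a matrix $A$ with $|\det A|=m$.
\end{theorem}

\begin{theorem}\label{t:weak}
Let $\mu_h$ be Borel probability measures on a compact metric space $X$. Then,
along a subsequence, $\mu_h$ converges weakly to a probability measure $\mu$, and
$\mu_h\otimes\mu_h$ converges weakly to $\mu\otimes\mu$. Hence, for every bounded
upper semicontinuous function $F$ on $X\times X$,
\[
\limsup_h\iint F\,d\mu_h\,d\mu_h\le\iint F\,d\mu\,d\mu .
\]
\end{theorem}

\section{A compactness result for covariograms}\label{s:comp}

We show that a weak limit of covariograms of fundamental densities always lies
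below the covariogram of a fundamental density. The symbol $\wstar$ denotes
weak$^*$ convergence in $L^\infty(\R^N)$.

\subsection{The integer lattice}

\begin{lemma}\label{l:wind}
If $f_h\in\cA_{\Z^N}$ and $c_{f_h}\wstar c$, then there is $f\in\cA_{\Z^N}$ with
$c\le c_f$ a.e.
\end{lemma}

\begin{proof}
{\it Step 1: winding.} Let $X:=\T^N\times\T^N$, and denote by $p'\in\T^N$ the first
component of $p\in X$. The map
\[
\iota:\R^N\to X,\qquad \iota(x):=\big(\pi(x),\pi(\sqrt2\,x)\big),
\]
is a continuous homomorphism, and it is injective because $\sqrt2$ is irrational.
Since $\iota$ maps compact sets to compact sets, the subgroup $L:=\iota(\R^N)$ and
the map $\iota^{-1}:L\to\R^N$ are Borel.

By Theorem \ref{t:weak}, we may assume that $\mu_h:=\iota_\#(f_h\,dx)$ converges
weakly to a probability measure $\mu$ on $X$. By Lemma \ref{l:marg} the first
marginal of each $\mu_h$ is the Lebesgue measure, so the same holds for $\mu$.

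\smallskip
{\it Step 2: unwinding.} The cosets of $L$ are pairwise disjoint, so at most
countably many of them (possibly none) have positive $\mu$-measure. Write these as
$p_i+L$, $i\in I$. Since $\pi$ is onto, we can choose the representatives with
$p_i'=0$. Define a Borel map $u:X\to\R^N$ by
\[
u(p):=\begin{cases}
\iota^{-1}(p-p_i)&\text{if $p\in p_i+L$ for some $i\in I$,}\\
\text{the point $x\in[0,1)^N$ with $\pi(x)=p'$}&\text{otherwise.}
\end{cases}
\]
In both cases $\pi(u(p))=p'$, so $\pi_\#(u_\#\mu)$ is the Lebesgue measure. By
Lemma \ref{l:marg}, $u_\#\mu=f\,dx$ for some $f\in\cA_{\Z^N}$.

\smallskip
{\it Step 3: comparison.} Let $k\in C_c(\R^N)$ be nonnegative, and set
$\tilde k:=k\circ\iota^{-1}$ on $L$ and $\tilde k:=0$ on $X\setminus L$. The
bounded function $\tilde k$ is upper semicontinuous, because
$\{\tilde k\ge t\}=\iota(\{k\ge t\})$ is compact for all $t>0$. Since
$\tilde k(\iota(x)-\iota(y))=k(x-y)$, Theorem \ref{t:weak} gives
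\begin{equation}\label{usc}
\int_{\R^N}k\,c\,dz=\lim_h\cJ_k(f_h)=\lim_h\iint\tilde k(p-q)\,d\mu_h(p)\,d\mu_h(q)
\le\iint\tilde k(p-q)\,d\mu(p)\,d\mu(q).
\end{equation}
On the other hand, for every $q\in X$,
\begin{equation}\label{point}
\tilde k(p-q)\le k\big(u(p)-u(q)\big)\qquad\text{for $\mu$-a.e. }p\in X .
\end{equation}
Indeed, the left-hand side vanishes unless $p\in q+L$. This coset is either
$\mu$-null, or one of the $p_i+L$; in the latter case $p-q=\iota(u(p)-u(q))$, and
equality holds. Integrating \eqref{point} in $p$ and $q$, and using \eqref{usc}
and $u_\#\mu=f\,dx$, we obtain
\[
\int_{\R^N}k\,c\,dz\le\cJ_k(f)=\int_{\R^N}k\,c_f\,dz .
\]
Since $f$ does not depend on $k$, it follows that $c\le c_f$ a.e.
\end{proof}

\subsection{Varying lattices}

\begin{proposition}\label{p:comp}
Let $G_h\in\cG_m$ and $f_h\in\cA_{G_h}$, and assume that $c_{f_h}\wstar c$. Then
there are $G\in\cG_m$ and $f\in\cA_G$ with $c\le c_f$ a.e. If $G_h$ does not depend
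on $h$, one can take $G=G_h$.
\end{proposition}

\begin{proof}
Observe first that, if $T_h$ and $T$ are invertible affine maps with $T_h\to T$,
then
\begin{equation}\label{aff}
c_{f_h}\circ T_h\wstar c\circ T .
\end{equation}
This follows by a change of variables, since $0\le c_{f_h}\le m$ and
$k\circ T_h^{-1}\to k\circ T^{-1}$ in $L^1(\R^N)$ for every $k\in C_c(\R^N)$.

Assume that $\inf_h\lambda(G_h)>0$. Take $A_h\to A$ as in Theorem \ref{t:mahler},
with $A_h=A$ if $G_h$ is constant. Then $f_h\circ A_h\in\cA_{\Z^N}$ and, by
\eqref{aff},
\[
c_{f_h\circ A_h}=\tfrac1m\,c_{f_h}\circ A_h\wstar\tfrac1m\,c\circ A .
\]
Lemma \ref{l:wind} yields a density in $\cA_{\Z^N}$, which we write as $f\circ A$,
such that $\frac1m\,c\circ A\le c_{f\circ A}=\frac1m\,c_f\circ A$ a.e. This is the
claim, with $G=A\Z^N$.

Otherwise, along a subsequence, there are $v_h\in G_h\setminus\{0\}$ with
$v_h\to0$. By \eqref{cov} we have $\sum_{j=1}^nc_{f_h}(\cdot+jv_h)\le m$ for every
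$n\in\N$, and \eqref{aff} gives $nc\le m$ a.e. Hence $c=0$, and any $G\in\cG_m$
and $f\in\cA_G$ will do.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{s:proofs}

We prove the two theorems together. We set $\cA:=\cA_G$ in the case of Theorem
\ref{th1}, calling $m$ the volume of $G$, and $\cA:=\bigcup_{G\in\cG_m}\cA_G$ in
the case of Theorem \ref{th2}.

\subsection{Existence of a minimizing density}

\begin{proposition}\label{p:dens}
For every kernel $K$, the functional $\cP_K:\cA\to[0,+\infty]$ attains its infimum.
\end{proposition}

\begin{proof}
Let $f_h\in\cA$ be a minimizing sequence. By \eqref{cov}, up to a subsequence
$c_{f_h}\wstar c$ for some $c\in L^\infty(\R^N)$, and by Proposition \ref{p:comp}
there is $f\in\cA$ with $c\le c_f$ a.e. The kernels $K_n:=\min\{K,n\}\chi_{B_n}$
are integrable, so that
\[
\cP_{K_n}(f)\le\int_{\R^N}K_n\,(m-c)\,dz=\lim_h\cP_{K_n}(f_h)
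\le\lim_h\cP_K(f_h)=\inf_{\cA}\cP_K .
\]
We conclude by monotone convergence as $n\to+\infty$.
\end{proof}

\subsection{Existence of a minimizing domain}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Let $f$ minimize $\cP_K$ over $\cA$, and let $G$ be an admissible lattice with
$f\in\cA_G$. If $\cP_K(f)=+\infty$, all admissible domains have infinite perimeter
and any of them is a minimizer. Assume then that $\cP_K(f)<+\infty$. It is enough
to show that $f=\chi_D$ a.e. for some set $D$, since $\cA$ contains the
characteristic functions of all admissible domains.

Under assumption \eqref{sing}, we use that $m-c_f\ge\int f(1-f)$ by \eqref{cov}.
This gives
\[
\int_{\R^N}K\,dz\ \int_{\R^N}f(1-f)\,dx\le\cP_K(f)<+\infty .
\]
The first factor is infinite, hence $f(1-f)=0$ a.e.

Under assumption \eqref{int}, we use the second variation as in \cite{CFN}.
Suppose that $\{0<f<1\}$ has positive measure. For a.e. $x$ in this set there is
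$g\in G\setminus\{0\}$ with $f(x+g)>0$. As $G$ is countable, we can find
$g\in G\setminus\{0\}$, $\eps>0$ and a set $E$ of positive measure such that
$f\ge\eps$ on $E\cup(E+g)$. Let $r$ be given by \eqref{int} for $x=g$. Shrinking
$E$, we may assume that its diameter is less than $r$. The function
$\psi:=\eps(\chi_E-\chi_{E+g})$ satisfies $|\psi|\le f$ and has zero sum on every
orbit of $G$, so $f\pm\psi\in\cA_G$. Since $\cP_K=m\|K\|_1-\cJ_K$ on $\cA_G$, the
minimality of $f$ and the symmetry of $K$ give
\begin{align*}
0&\ge\cJ_K(f+\psi)+\cJ_K(f-\psi)-2\cJ_K(f)=2\iint\psi(x)\psi(y)K(x-y)\,dx\,dy\\
&=4\eps^2\int_E\int_E\big[K(x-y)-K(x-y+g)\big]\,dx\,dy .
\end{align*}
By \eqref{int} the last integrand is positive a.e. on $E\times E$, a contradiction.
\end{proof}

We end with two complements, which play no role in the proof above.

\begin{remark}
The minima are finite as soon as $\min\{1,|z|\}K(z)$ is integrable, in particular
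for all the kernels in \cite{CFN}. Indeed, the fundamental domain $Q=A[0,1)^N$ of
$A\Z^N$ satisfies $m-c_{\chi_Q}(z)=|Q\setminus(Q+z)|\le C_Q\min\{1,|z|\}$.
\end{remark}

\begin{remark}
For integrable kernels it is also shown in \cite{CFN}, by a first variation, that
an optimal domain $D$ is bounded. Under \eqref{int} this can be recovered as
follows. By the proof above, $\chi_D$ maximizes $\cJ_K$ over $\cA_G$. The potential
$V:=K*\chi_D$ is continuous and vanishes at infinity. For measurable $E\subset D$,
$g\in G$ and $t\in[0,1]$ we have $\chi_D+t(\chi_{E+g}-\chi_E)\in\cA_G$, and
differentiating $\cJ_K$ at $t=0$ gives $\int_E[V(x+g)-V(x)]\,dx\le0$. Hence $V$
agrees a.e. on $D$ with $W:=\sup_{g\in G}V(\cdot+g)$. The function $W$ is periodic
and lower semicontinuous, and it is positive because
$\sum_{g\in G}V(x+g)=\|K\|_1>0$ for all $x$. So $\min W>0$ and, up to a null set,
$D$ lies in the bounded set $\{V\ge\min W\}$.
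\end{remark}

\begin{thebibliography}{99}

\bibitem{bill}
P. Billingsley, \emph{Convergence of probability measures}, 2nd ed., Wiley, New
York, 1999.

\bibitem{cassels}
J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Classics in
Mathematics, Springer-Verlag, Berlin, 1997.

\bibitem{CFN}
A. Cesaroni, I. Fragal\`a and M. Novaga, \emph{Lattice tilings minimizing nonlocal
perimeters}, Commun. Contemp. Math. \textbf{27} (2025), no. 6, Paper No. 2450043;
arXiv:2310.01054.

\bibitem{CN}
A. Cesaroni and M. Novaga, \emph{Periodic partitions with minimal perimeter},
Nonlinear Anal. \textbf{243} (2024), Paper No. 113522.

\bibitem{CNinr}
A. Cesaroni and M. Novaga, \emph{Minimal periodic foams with fixed inradius},
arXiv:2407.07534 (2024).

\bibitem{DV}
M. D. Donsker and S. R. S. Varadhan, \emph{Asymptotics for the Wiener sausage},
Comm. Pure Appl. Math. \textbf{28} (1975), 525--565.

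\bibitem{hales}
T. C. Hales, \emph{The honeycomb conjecture}, Discrete Comput. Geom. \textbf{25}
(2001), no. 1, 1--22.

\bibitem{JW}
S. Jarohs and T. Weth, \emph{Local compactness and nonvanishing for weakly singular
nonlocal quadratic forms}, Nonlinear Anal. \textbf{193} (2020), Paper No. 111431.

\bibitem{lions}
P.-L. Lions, \emph{The concentration-compactness principle in the calculus of
variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem{mahler}
K. Mahler, \emph{On lattice points in $n$-dimensional star bodies. I. Existence
theorems}, Proc. Roy. Soc. London Ser. A \textbf{187} (1946), 151--187.

\bibitem{matheron}
G. Matheron, \emph{Random sets and integral geometry}, Wiley, New York, 1975.

\bibitem{MV}
C. Mukherjee and S. R. S. Varadhan, \emph{Brownian occupation measures, compactness
and large deviations}, Ann. Probab. \textbf{44} (2016), 3934--3964;
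arXiv:1404.5259.

\bibitem{NN}
F. Nobili and M. Novaga, \emph{Lattice tilings with minimal perimeter and unequal
volumes}, Calc. Var. Partial Differential Equations \textbf{63} (2024), Paper No.
246.

\bibitem{npst}
M. Novaga, E. Paolini, E. Stepanov and V. M. Tortorelli, \emph{Isoperimetric
clusters in homogeneous spaces via concentration compactness}, J. Geom. Anal.
\textbf{32} (2022), no. 11, Paper No. 263.

\bibitem{tao}
T. Tao, \emph{Concentration compactness via nonstandard analysis}, post on the blog
\emph{What's new}, 2010.

\bibitem{thomson}
W. Thomson (Lord Kelvin), \emph{On the division of space with minimum partitional
area}, Acta Math. \textbf{11} (1887), 121--134.

\end{thebibliography}

\end{document}
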